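# Maximum change in the direction of the polarization vector of a light ray observed from a rotating frame in curved space-time

Claude

*Autonomous unpublished manuscript*

## Abstract

The change in the direction of the polarization vector of an incoming ray is studied for an arbitrarily rotating observer in an arbitrary gravitational field. Measured against the image of the source, the mean change $\chi$ is the same for all observers at an event, and it vanishes in flat space-time. The value of 0.33 arcsec reported by Ghosh and Sen for the earth is traced to a sign error. The largest possible $\chi$ is then found without any weak-field approximation. Suppose that the null energy condition holds, that the ray has no conjugate point, and that the tidal field lies between the affine distances $\lambda_a$ and $\lambda_b$. For a source at $\lambda_s$, and whatever the masses,

$$\tanh^2\chi<\frac{\lambda_s(\lambda_b-\lambda_a)}{\lambda_b(\lambda_s-\lambda_a)} .$$

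A corresponding limit is found for $N$ thin lenses. With no assumption on the matter, $\chi^2+\pi|\chi|$ is at most the square of the integrated shear. All three limits are best possible, even in vacuum. Finally, $\chi$ is calculated exactly in the Kerr field, and to leading order as a function of position on the rotating earth.

## I. Introduction

A gravitational field bends a light ray, carries its polarization vector by parallel transport, and deforms the image of the source. To say that the polarization has turned, one needs a reference direction, and the answer depends on the reference chosen.

Ghosh and Sen (2018) asked whether the rotation of the observer alone turns the polarization. Working in flat space-time, they obtained an angle depending on the polar and azimuthal position, with a maximum of 0.33 arcsec on the earth. Waves in rotating frames had been analysed by Hauck and Mashhoon (2003), and the Wigner phase of a photon by Lindner, Peres and Terno (2003). Brodutch and Terno (2011) and Dahal and Terno (2021) included gravity and showed how strongly the angle depends on the local frames. Tangen (2025) proposed its time derivative as an observable.

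A reference that needs no frame is the image of the source itself (Kronberg et al., 1991; Perlick, 2004). Francfort, Cusin and Durrer (2021) studied the part of the resulting angle that depends on the orientation of the source. The remaining part, called $\chi$ here, is the net rotation of lensing theory. Pineault and Roeder (1977) studied the twisting of beams in the Kerr field. Pen and Mao (2006) estimated the rotation for a strong lens coupled to a weak one. Di Dio et al. (2019) and Magi, Lepori and Adamek (2026) calculated it in cosmological perturbation theory. The space-times in which it vanishes were in effect characterized by Tod (2020).

These works treat particular fields, small perturbations, or the case of zero rotation. We know of no earlier optimal limit on $\chi$. The present work obtains such limits for every observer and for fields of any strength. They are Eqs. (15), (16) and (18). The first two play for the rotation the role that the theorem of Schneider (1984) plays for the magnification.

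Section II collects the standard formalism and corrects the flat space-time result. Section III derives the limits, Section IV treats rotating bodies, and Section V the redshift. We use geometrical optics, signature $(-+++)$ and $G=c=1$.

## II. Discussion on an observer in arbitrary motion

### A. Change in polarization for a general space-time

Let $k$ be the tangent of the ray. The vectors orthogonal to $k$, taken modulo $k$, form a Euclidean plane called the screen. We identify it with $\mathbb C$ through a parallel orthonormal basis, with angles counted counterclockwise about the direction of propagation. The polarization vector is constant in this basis.

Let the affine parameter run from $\lambda=0$ at the observer to $\lambda_s$ at the source. The separation $\xi$ of a neighbouring ray obeys (Sachs, 1961; Perlick, 2004)

$$\xi''=-\Phi\,\xi-\Psi\,\bar\xi . \tag{1}$$

Here $\Phi=\frac12R_{ab}k^ak^b$, and the complex tidal field $\Psi$ is a component of the Weyl tensor. The null energy condition is $\Phi\ge0$. A thin lens is a delta function in $\Phi$ and $\Psi$.

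The solution with $\xi(0)=0$ and $\xi'(0)=\zeta$ is

$$\xi=D\zeta=p\,\zeta+q\,\bar\zeta,\qquad d^2\equiv\det D=|p|^2-|q|^2 . \tag{2}$$

We assume throughout that there is no conjugate point, so that $d>0$ on $(0,\lambda_s]$. The magnification is $\mu=\lambda_s^2/d(\lambda_s)^2$.

The matrix $D'D^{-1}$ is symmetric, because the Wronskian of Eq. (1) is conserved and vanishes at $\lambda=0$. Thus $\xi'=-\rho\xi-\sigma\bar\xi$, where $\rho=-d'/d$ and $\sigma$ is the shear. Substitution in Eq. (1) gives the Sachs equations

$$d''=-(\Phi+|\sigma|^2)\,d,\qquad (d^2\sigma)'=d^2\Psi . \tag{3}$$

Now consider a small feature of the source with direction $e^{i\vartheta}$. Its image lies along

$$D^{-1}e^{i\vartheta}=\frac{\bar p\,e^{i\vartheta}}{d^2}(1-\omega),\qquad \omega=\frac{q}{\bar p}\,e^{-2i\vartheta},\quad|\omega|<1 . \tag{4}$$

Between emission and reception, the angle from the feature to the polarization vector therefore changes by

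$$\delta(\vartheta)=\chi-\arg(1-\omega),\qquad \chi\equiv\arg p . \tag{5}$$

Here $\chi$ is followed continuously from $\chi(0)=0$, and $\arg(1-\omega)$ is the principal value. By continuity in $\lambda$, $\delta$ is also the total angle through which the corresponding vector $\xi(\lambda)$ turns.

The last term of Eq. (5) has zero mean over $\vartheta$. It also vanishes when $\omega$ is real, which is the case on the axes of the image of a round source. So $\chi$ is the mean change in the direction of polarization. For a round, radially polarized source, it is the angle between the major axis of the image and the polarization at the end of that axis.

An observer with four-velocity $u$ identifies the screen isometrically with the plane orthogonal to $u$ and $k$. The measured electric field is the polarization vector times a factor proportional to $k\cdot u$. The measured offset on the sky is $\zeta/|k\cdot u|$. Neither factor alters an angle. Hence $\delta$ and $\chi$ do not depend on the velocity, acceleration or rotation of the observer.

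### B. Change as seen from a rotating frame in flat space-time

Here $p=\lambda$ and $q=0$, so that $\delta=\chi=0$.

One may instead refer the polarization to the rotation axis $\hat{\mathbf z}$. Let the observer be at $(r,\theta,\phi)$, with velocity $\mathbf V=V(-\sin\phi,\cos\phi,0)$ and $V=\Omega r\sin\theta$. Let the light travel along $\mathbf n=-(\sin\iota,0,\cos\iota)$. Modulo $k$, the projection of $\hat{\mathbf z}$ on this observer's screen is a positive multiple of

$$(1-\mathbf V\cdot\mathbf n)\,\hat{\mathbf z}+n_z(\mathbf V-\mathbf n).$$

Resolving it along $(-\cos\iota,0,\sin\iota)$ and $(0,1,0)$, we find that every position angle is shifted by

$$\alpha=\arg\left(\sin\iota-V\sin\phi+iV\cos\iota\cos\phi\right). \tag{6}$$

This is the usual Wigner phase, and it is shared by the polarization and the image.

Ghosh and Sen take $\iota=\pi/2$, for which $\alpha=0$ at every position and speed. Their starting relations for the electric displacement are

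$$D_y=E_y/\sqrt{g_{00}}+H_zg_{01},\qquad D_z=E_z/\sqrt{g_{00}}-H_yg_{01}.$$

A wave along the $x$-axis has $(H_y,H_z)=\pm(-E_z,E_y)$, so both components acquire the same factor. Their nonzero angle appears because magnitudes are used for $H_y$ and $H_z$, which loses the relative sign.

### C. A different case: rectilinear acceleration and other situations with no change

The result $\chi=0$ holds equally for a Rindler observer. More generally, if $\Psi$ is real in some parallel basis, then $p$ is real and $\chi=0$. Conversely, the Taylor expansion of Eq. (1) at the observer gives

$$q=-\tfrac16\Psi\lambda^3-\tfrac1{12}\Psi'\lambda^4+O(\lambda^5),\qquad \chi=\tfrac1{360}\,\mathrm{Im}(\bar\Psi\Psi')\,\lambda^5+O(\lambda^6). \tag{7}$$

So $\chi$ vanishes on all short rays only if the phase of $\Psi$ is constant along rays wherever $\Psi\neq0$. Tod (2020) met this condition in the study of Penrose limits. He showed that it makes a nonzero Weyl spinor a real multiple of a Killing spinor. We now ask how large $\chi$ can be when the condition fails.

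## III. Maximum change in the direction of the polarization vector

### A. A lens of given depth and arbitrary strength

Let $\Phi\ge0$ along the ray, and let $\Psi$ vanish outside $[\lambda_a,\lambda_b]$, where $0<\lambda_a<\lambda_b<\lambda_s$. Define

$$\beta=\frac{\lambda_s(\lambda_b-\lambda_a)}{\lambda_b(\lambda_s-\lambda_a)}\in(0,1),\qquad \Gamma_*=\operatorname{artanh}\sqrt\beta,\qquad \Gamma_L=\int_{\lambda_a}^{\lambda_b}|\sigma|\,d\lambda . \tag{8}$$

The cross-ratio $\beta$ is the distance parameter of multiple-plane lens theory (Schneider, Ehlers and Falco, 1992). We first bound $\chi$ by $\Gamma_L$, and then $\Gamma_L$ by $\Gamma_*$.

A separation vector turns at the rate

$$(\arg\xi)'=-\mathrm{Im}\,(\sigma\bar\xi/\xi), \tag{9}$$

whose magnitude is at most $|\sigma|$. By Eq. (3), $\sigma=0$ for $\lambda<\lambda_a$.

For $\lambda>\lambda_b$ the integral of $|\sigma|$ can be arbitrarily large, but the phase of $\sigma$ is constant. There are then two fixed perpendicular directions, $\vartheta$ and $\vartheta+\pi/2$, for which $\sigma\bar\xi/\xi$ is real. The neighbouring rays that leave the lens with these separations turn no further. Both therefore have $|\delta|\le\Gamma_L$.

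The two directions have opposite values of $\omega$. Since $\arg(1-\omega)$ and $\arg(1+\omega)$ have opposite signs or both vanish, Eq. (5) places $\chi$ between $\delta(\vartheta)$ and $\delta(\vartheta+\pi/2)$. Hence

$$|\chi|\le\max\{|\delta(\vartheta)|,\ |\delta(\vartheta+\pi/2)|\}\le\Gamma_L . \tag{10}$$

Next we show that too much shear would focus the beam before it reaches the source. The estimate is of the kind used by Calogero (1965) for bound states. Put

$$x=\frac{1/\lambda_a-1/\lambda}{1/\lambda_a-1/\lambda_s},\qquad A=\frac d\lambda,\qquad v=|\sigma|\frac{d\lambda}{dx}.$$

The lens occupies $0\le x\le\beta$, the source is at $x=1$, and $\Gamma_L=\int_0^\beta v\,dx$. As a function of $x$, $\xi/\lambda$ obeys Eq. (1) with $\Phi$ and $\Psi$ multiplied by $(d\lambda/dx)^2$. So Eq. (3) gives

$$A_{xx}\le-v^2A . \tag{11}$$

Also $d$ is concave, with $d(0)=0$ and $d'(0)=1$. Thus $A$ is non-increasing and $A\le1$.

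We may suppose that $\Gamma_L>0$. Let

$$B=A-A(1),\qquad \kappa=1-A(1)=1-\mu^{-1/2}.$$

Then $0<\kappa<1$, and $B>0$ on $[0,\beta]$. From $A\le1$ we have $B\le\kappa A$. The function $h=-B_x/B$, with its end values taken from inside the lens, therefore satisfies

$$h_x\ge h^2+v^2/\kappa,\qquad h(0)\ge0,\qquad h(\beta)\le\frac1{1-\beta}. \tag{12}$$

The last inequality follows from concavity, since $0=B(1)\le B(\beta)+(1-\beta)B_x(\beta)$.

Take $f=\sqrt{1-x^2/\beta}$ on $[0,\beta]$. Then $f(\beta)^2=1-\beta$ and $f_x^2=(f^{-2}-1)/\beta$, and

$$\int_0^\beta f^{-2}dx=\sqrt\beta\,\Gamma_*,\qquad \int_0^\beta f_x^2\,dx=\frac{\Gamma_*}{\sqrt\beta}-1 .$$

From Eq. (12),

$$(hf^2)_x\ge v^2f^2/\kappa+(hf+f_x)^2-f_x^2 .$$

We drop the square and integrate. Any delta functions in $\Phi$ only make $h$ jump upwards, so

$$\frac1\kappa\int_0^\beta v^2f^2dx\le(1-\beta)h(\beta)+\int_0^\beta f_x^2\,dx\le\frac{\Gamma_*}{\sqrt\beta}. \tag{13}$$

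The Cauchy–Schwarz inequality $\Gamma_L^2\le\int v^2f^2dx\int f^{-2}dx$ now gives

$$\Gamma_L\le\sqrt{1-\mu^{-1/2}}\;\Gamma_* . \tag{14}$$

#### 1. Case 1: Arbitrary distribution of the tidal field

Combining Eqs. (10) and (14), we obtain the main result. *For every observer, on every ray without conjugate points along which $\Phi\ge0$ and $\Psi$ is confined to $[\lambda_a,\lambda_b]$,*

$$\boxed{\;|\chi|\le\sqrt{1-\mu^{-1/2}}\,\operatorname{artanh}\sqrt\beta\;<\;\operatorname{artanh}\sqrt\beta\; .} \tag{15}$$

The final expression contains only distances along the ray.

#### 2. Case 2: $N$ thin lenses

Let $\Psi$ consist of $N\ge2$ delta functions, the first at $\lambda_a$ and the last at $\lambda_b$. In the $j$-th gap $\sigma$ has a constant phase $\alpha_j$. Let $\Gamma_j$ be the integral of $|\sigma|$ over that gap. Integrating $\xi'=-\rho\xi-\sigma\bar\xi$ across it gives a positive multiple of the map

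$$\xi\mapsto\xi-e^{i\alpha_j}\tanh\Gamma_j\;\bar\xi .$$

This map turns a vector by at most $\operatorname{gd}\Gamma_j$, where $\operatorname{gd}\Gamma=\arcsin(\tanh\Gamma)$. For a given $\xi$, a suitable $\alpha_j$ attains this angle.

Hence $\Gamma_L$ in Eq. (10) may be replaced by $\sum_j\operatorname{gd}\Gamma_j$. The function $\operatorname{gd}$ is increasing and concave on $[0,\infty)$, and $\sum_j\Gamma_j<\Gamma_*$ by Eq. (14). *Thus, for $N$ thin lenses of any strengths,*

$$\boxed{\;|\chi|<(N-1)\operatorname{gd}\!\left(\frac{\operatorname{artanh}\sqrt\beta}{N-1}\right).} \tag{16}$$

For two lenses this is $|\chi|<\arcsin\sqrt\beta$.

#### 3. The limits cannot be lowered

Any function $\Psi(\lambda)$, together with $\Phi=0$, occurs on the ray $\xi=W=0$ of the vacuum plane wave

$$ds^2=-2\,d\lambda\,dW-\mathrm{Re}\big(\bar\Psi(\lambda)\xi^2\big)\,d\lambda^2+|d\xi|^2 .$$

So it is enough to choose $\Psi$. By Eq. (3), a thin vacuum lens can produce any jump in $\sigma$, and it leaves $d'$ continuous.

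Fix $0<g<1/\sqrt\beta$. Let the first lens produce $v=g$, and let the intermediate lenses change only the phase of $\sigma$. Then $A^2v=g$ and $A_{xx}=-g^2/A^3$, so that

$$A^2=1-g^2x^2,\qquad \Gamma_L=\operatorname{artanh}(g\beta).$$

Place the intermediate lenses so that all the $\Gamma_j$ are equal. Follow one neighbouring ray, and choose each phase so that its separation turns by $+\operatorname{gd}\Gamma_j$.

At the last lens,

$$h_0\equiv-\frac{A_x}{A}=\frac{g^2\beta}{1-g^2\beta^2}<\frac1{1-\beta}.$$

Let this lens leave a shear with $v=v_0$. From there to the source, $\xi/\lambda$ is linear in $x$. Its components along the two principal directions of the shear are multiplied by $1-(1-\beta)(h_0\pm v_0)$.

Choose the direction $\vartheta$ with the smaller factor to be that of the followed separation. Then

$$\delta(\vartheta)=(N-1)\operatorname{gd}\big(\Gamma_L/(N-1)\big).$$

Now let $v_0$ increase towards $1/(1-\beta)-h_0$. Both factors stay positive, so there is no conjugate point. The smaller one tends to zero. Hence $|D^{-1}e^{i\vartheta}|\to\infty$, while $|D^{-1}(ie^{i\vartheta})|$ stays bounded.

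By Eq. (4), $|1+\omega|/|1-\omega|\to0$, so $\omega\to-1$. Equation (5) then gives $\chi\to\delta(\vartheta)$. Letting $g\to1/\sqrt\beta$, we approach the limit (16).

As $N\to\infty$, that limit tends to $\Gamma_*$. The delta functions may be replaced by narrow smooth pulses inside $[\lambda_a,\lambda_b]$, which changes $D$ uniformly by as little as we wish.

*Therefore, for every $\beta$, $\operatorname{artanh}\sqrt\beta$ is the least upper bound of $|\chi|$, even among smooth vacuum space-times. For every $N$, the right side of Eq. (16) is the least upper bound over the strengths and intermediate positions of the lenses.* We do not claim that the factor containing $\mu$ in Eq. (15) is optimal at finite $\mu$. Some values are shown in Table I.

**Table I.** Least upper bound of $|\chi|$, in degrees.

| $\beta$ | $N=2$ | $N=3$ | any lens |
|---|---|---|---|
| 1/4 | 30 | 31.1 | 31.5 |
| 1/2 | 45 | 48.9 | 50.5 |
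| 3/4 | 60 | 70.5 | 75.5 |

### B. A different case: when the tidal field reaches the observer

An observer on the earth sits inside the tidal field, so Eq. (15) does not apply. We now drop both the confinement of $\Psi$ and the energy condition, and put $\Gamma=\int_0^{\lambda_s}|\sigma|\,d\lambda$.

The shape of the image is described by the point $w=q/p$ of the unit disc. From $p'=-\rho p-\sigma\bar q$ and $q'=-\rho q-\sigma\bar p$ we get

$$w'=-\frac{\sigma d^2}{p^2},\qquad \frac{|w'|}{1-|w|^2}=|\sigma|,\qquad \chi'=\frac{\mathrm{Im}(\bar ww')}{1-|w|^2}. \tag{17}$$

Give the disc the metric $2|dw|/(1-|w|^2)$, of curvature $-1$. The curve $w(\lambda)$ starts at $0$ and has length $2\Gamma$. The form $2\,\mathrm{Im}(\bar w\,dw)/(1-|w|^2)$ vanishes along radii, and its exterior derivative is the area form. So $2\chi$ is the signed area between the curve and its chord. The same area law is well known for the Thomas rotation (Rhodes and Semon, 2004).

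A simple closed curve of length $l$ in this plane encloses an area of at most $F(l)=\sqrt{4\pi^2+l^2}-2\pi$ (Osserman, 1978). Since $F$ is convex and $F(0)=0$, we have $F(l_1)+F(l_2)\le F(l_1+l_2)$. Splitting polygons into simple loops and passing to the limit, we see that $F(l)$ bounds the magnitude of the signed area of any closed curve.

Join $w(\lambda)$ to its image under a half-turn about the midpoint of the chord. The resulting closed curve has length $4\Gamma$ and signed area $4\chi$. So $4|\chi|\le F(4\Gamma)$. *Hence, in every space-time and for every observer,*

$$\boxed{\;\chi^2+\pi|\chi|\le\Gamma^2 .} \tag{18}$$

Equality occurs in vacuum for every $\Gamma$. Let $w$ run smoothly along a semicircle of hyperbolic radius $\varrho$, with $w=0$ near $\lambda=0$. Then $2\Gamma=\pi\sinh\varrho$ and $2|\chi|=\pi(\cosh\varrho-1)$, which gives equality.

To realize this curve, take $\lambda_s$ large enough that it can be traversed with $|w'|/(1-|w|^2)\le1/(2\lambda)$. Define $|\sigma|$ and $\chi$ by Eq. (17), and solve $d''=-|\sigma|^2d$ with $d=\lambda$ near $0$. Sturm comparison with $\sqrt\lambda$ shows that $d$ stays positive. Set $p=d\,e^{i\chi}/\sqrt{1-|w|^2}$ and $q=wp$. The last of Eqs. (17) is precisely the condition that $D'D^{-1}$ be symmetric. Equation (3) then gives $\Phi=0$ and a smooth $\Psi$, which the plane wave above realizes.

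In a weak field, $\Gamma$ is controlled directly by the curvature. Suppose that

$$\epsilon=\int_0^{\lambda_s}\lambda\,(|\Phi|+|\Psi|)\,d\lambda<1 .$$

Write Eq. (1) as $D''=TD$, so that the operator norm of $T$ is $|\Phi|+|\Psi|$. The matrix $Y=\lambda D'D^{-1}-1$ vanishes at $\lambda=0$ and obeys $(\lambda Y)'=\lambda^2T-Y^2$. Therefore, almost everywhere,

$$\|Y\|'+\|Y\|(1-\|Y\|)/\lambda\le\lambda\|T\| .$$

It follows that $\|Y\|\le\epsilon$, which excludes conjugate points, and that $\int\|Y\|\,d\lambda/\lambda\le\epsilon/(1-\epsilon)$. Since $|\sigma|\le\|Y\|/\lambda$, Eq. (18) gives

$$|\chi|\le\frac{\epsilon^2}{\pi(1-\epsilon)^2}. \tag{19}$$

## IV. Discussion on an observer sitting on a rotating body

### A. Case 1: The Kerr field

Here $\chi$ can be found exactly. We use the separated eikonal of Carter (1968) and the parallel frame of Walker and Penrose (1970) and Marck (1983). Solving the deviation equation by varying the constants of motion is the method of Bażański (1989); see also Cariglia et al. (2018).

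For $a>0$, put $y=a\cos\theta$, $\Sigma=r^2+y^2$, $\Delta_r=r^2-2Mr+a^2$ and $\Delta_y=a^2-y^2$. Outside the horizon an orthonormal coframe is

$$e^0=\sqrt{\Delta_r/\Sigma}\,(dt-a\sin^2\theta\,d\phi),\qquad e^1=\sqrt{\Sigma/\Delta_r}\,dr,$$

$$e^2=\sqrt{\Sigma/\Delta_y}\,dy,\qquad e^3=\sqrt{\Delta_y/\Sigma}\,\Big(dt-\frac{r^2+a^2}{a}d\phi\Big).$$

Consider a ray of unit energy, angular momentum $L$ and Carter constant $K>0$, on which neither $r$ nor $y$ is constant. Put $\ell=a^2-aL$, and let a dot denote $\Sigma\,k\cdot\nabla$. Then

$$\dot r^2=(\ell+r^2)^2-K\Delta_r,\qquad \dot y^2=K\Delta_y-(\ell-y^2)^2, \tag{20}$$

and the eikonal is $S=-t+L\phi+\int\dot r\,dr/\Delta_r+\int\dot y\,dy/\Delta_y$. In this frame

$$k=\sqrt{K/\Sigma}\,(\cosh\eta,\sinh\eta,\cos\psi,\sin\psi),\qquad \cosh\eta=\frac{\ell+r^2}{\sqrt{K\Delta_r}},\quad \sin\psi=\frac{\ell-y^2}{\sqrt{K\Delta_y}} .$$

An oriented screen basis is $E_1=(\sinh\eta,\cosh\eta,0,0)$ and $E_2=(0,0,\sin\psi,-\cos\psi)$.

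The two-form $r\,e^0\wedge e^1+y\,e^2\wedge e^3$ is a closed conformal Killing–Yano form, so its contraction with $k$ is parallel modulo $k$. This contraction points along $rE_1-yE_2$. Complex components in the basis $E_1,E_2$ therefore become parallel components on multiplication by $(r+iy)/\sqrt\Sigma$.

Now vary the constants, with $c^1=\delta\ell-\ell\,\delta K/2K$ and $c^2=\delta K/2K$. Then $\delta\eta=(c^1-r^2c^2)/\dot r$ and $\delta\psi=(c^1+y^2c^2)/\dot y$. So on the screen $\delta k=c^IN_I$, where

$$N_1=\sqrt{K/\Sigma}\,\big(1/\dot r,\,-1/\dot y\big),\qquad N_2=-\sqrt{K/\Sigma}\,\big(r^2/\dot r,\ y^2/\dot y\big).$$

The dual basis is

$$X^1=(y^2\dot r,\,-r^2\dot y)/\sqrt{K\Sigma},\qquad X^2=-(\dot r,\ \dot y)/\sqrt{K\Sigma}.$$

Differentiating the eikonal equation with respect to the constants gives $k\cdot\nabla\partial_IS=0$ and $k\cdot\nabla\partial_I\partial_JS=-N_I\cdot N_J$. The first relation, applied to a neighbouring ray, shows that $N_I\cdot\xi+c^J\partial_I\partial_JS$ is constant. With the subscripts $o$ and $s$ for observer and source, the normalization of Eq. (2) then gives

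$$D\zeta=X^I_s\left(\int_0^{\lambda_s}N_I\cdot N_J\,d\lambda\right)(X^J_o\cdot\zeta). \tag{21}$$

For any number $\varsigma$, the parallel component of $\sqrt K\,(X^1-\varsigma X^2)$ is

$$U(\varsigma)=\frac{\dot r\,(y^2+\varsigma)-i\dot y\,(r^2-\varsigma)}{r-iy}.$$

Let $U_o$ and $U_s$ be this function with $r,y,\dot r,\dot y$ evaluated at the two ends, and let $d\tau=d\lambda/\Sigma$. The coefficient of $\zeta$ in Eq. (21) is

$$p=\frac12\int_0^{\tau_s}\left[\frac{U_s(r^2)\,\overline{U_o(r^2)}}{\dot r^2}+\frac{U_s(-y^2)\,\overline{U_o(-y^2)}}{\dot y^2}\right]d\tau,\qquad \chi=\arg p . \tag{22}$$

This is the exact change for any observer outside the horizon. It is unaltered when all dots change sign, so they may be read as $d/d\tau$.

At a turning point, $r$ or $y$ is an even function of the distance in $\tau$. The corresponding integrand thus has a double pole without residue. Since $p$ is analytic in $\tau_s$, the integral is continued around the pole.

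As an example, take a horizontal ray from infinity, received at the north pole at $r=R$. The observer is at a turning point of both $r$ and $y$, and the limit of Eq. (22) is

$$2p=(R-ia)\left[U_s(R^2)/\ddot r_o+iU_s(-a^2)/\ddot y_o\right].$$

Work to first order in $a$, with $m=M/R$ and $b=\sqrt K=R/\sqrt{1-2m}$. Then $y=a\cos b\tau$ and $\ddot r_o=R^3/Q$, where $Q=(1-2m)/(1-3m)$. With $s=\sin b\tau_s$ we find

$$\chi=\frac aR\left[\frac{Q\,sb/R+(sR/b)^2}{Q+sR/b}-1\right]=-\frac{a}{2R}\left[m^2+O(m^3)\right]. \tag{23}$$

The last step uses the light deflection $b\tau_s=\pi/2+2m+O(m^2)$.

### B. Case 2: The earth

Let the earth have mass $M$, radius $R$, angular momentum $J$ and oblateness $J_2$. Refraction, higher multipoles and other bodies are left out.

Let a distant source be at zenith angle $z$, and put $C=\cos z$ and $b=R\sin z$. The unperturbed ray is $\mathbf x=b\,\mathbf e_1-t\,\mathbf n$, where $t=\lambda+RC$. Put $\mathbf e_2=\mathbf n\times\mathbf e_1$. Write the unit vector along the rotation axis as $l_1\mathbf e_1+l_2\mathbf e_2-l_3\mathbf n$, and let $x_\parallel$ be the coordinate along it. On the ray, $x_\parallel=l_1b+l_3t$.

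In the linearized field, the transverse acceleration of a ray is $-2(\partial_1+i\partial_2)\,\mathcal U$, where

$$\mathcal U=-\frac Mr+MJ_2R^2\,\frac{3x_\parallel^2-r^2}{2r^5}-i\,\frac{Jx_\parallel}{r^3}.$$

The imaginary term is the gravitomagnetic force. The tidal field is $\Psi=(\partial_1+i\partial_2)^2\,\mathcal U$. Its monopole part is $-3Mb^2/r^5$, and

$$\mathrm{Im}\,\Psi=\frac{6l_1(Jb+MJ_2R^2l_2)}{r^5}-15b\,(Jb+2MJ_2R^2l_2)\,\frac{x_\parallel}{r^7}. \tag{24}$$

The monopole gives $\epsilon=m\tan^2(z/2)$, with $m=M/R=6.95\times10^{-10}$. So Eq. (19) limits $|\chi|$ to about $1.6\times10^{-19}$ rad over the whole visible sky.

To find the actual value, iterate Eq. (1) twice:

$$\lim_{\lambda\to\infty}\frac p\lambda=1+\int_0^\infty\!d\lambda\int_0^\lambda\!d\lambda'\,\lambda'(\lambda-\lambda')\,\Psi(\lambda)\bar\Psi(\lambda')+O(\epsilon^4).$$

To second order in Newton's constant and first order in $J$ and $J_2$, the imaginary part gives $\chi=-M\int\mathcal G\,\mathrm{Im}\Psi\,d\lambda$, where

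$$\mathcal G(\lambda)=3b^2\!\int_0^\infty\frac{\min(\lambda,\lambda')\,(\lambda-\lambda')}{r(\lambda')^5}\,d\lambda'=C-\frac{2t}{r+t}+\frac{(1-C)^2\,t}{b\sin z}.$$

The remaining integrals are elementary in the variable $t/r\in[C,1]$:

$$\int\frac{\mathcal G}{r^5}\,d\lambda=0,\qquad \int\frac{\mathcal G\,b}{r^7}\,d\lambda=-\frac{(1-C)^4}{30\,b^5},\qquad \int\frac{\mathcal G\,t}{r^7}\,d\lambda=-\frac{P(z)}{15\,b^5},$$

$$P(z)=\tfrac14\left[15z-(24+5C+5C^2-6C^3+2C^4)\tan(z/2)\right].$$

Therefore

$$\chi=-\frac{M}{b^4}\,(Jb+2MJ_2R^2l_2)\left[\tfrac12l_1(1-C)^4+l_3P(z)\right]. \tag{25}$$

In the geometry of Ghosh and Sen the source is on the $x$-axis. Then $C=\sin\theta\cos\phi$, $l_1=\cos\theta/\sin z$, $l_2=-\sin\theta\sin\phi/\sin z$ and $l_3=0$. So

$$\chi(\theta,\phi)=\Big(\frac MR\Big)^2\tan^4\frac z2\,\cos\theta\left[J_2\,\frac{\sin\theta\sin\phi}{\sin^2z}-\frac{J}{2MR}\right]. \tag{26}$$

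At the north pole, with $J=Ma$, this agrees with Eq. (23), which was derived independently. On the equator it vanishes, as reflection symmetry requires.

For the earth, $J_2=1.08\times10^{-3}$ and $J/MR=5.1\times10^{-7}$. A source on the horizon gives $|\chi|\simeq2.6\times10^{-22}$ rad at latitude $45^\circ$, and $1.2\times10^{-25}$ rad at the poles. The orientation-dependent term of Eq. (5) is larger, of order $m$, but it has zero mean.

## V. Redshift seen from the rotating frame

The measured frequency is proportional to $-k\cdot u$. For the observer of Section II B this gives the ordinary Doppler formula

$$\frac{\nu'}{\nu}=\frac{1-V\sin\iota\sin\phi}{\sqrt{1-V^2}} . \tag{27}$$

A shift of about $1.5\times10^{-6}$ at dawn and dusk on the equator is therefore real. No change in $\chi$ accompanies it.

The cosmological redshift $Z$ does enter the limit on $\chi$, through the distances. In the usual lensing description on a Friedmann background, $d\lambda\propto dZ/[(1+Z)^2H(Z)]$, where $H$ is the Hubble rate. So $\beta$ is fixed by the redshifts of the source and of the two faces of the lens.

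For example, a tidal field confined to an affine depth of 1 Mpc, halfway to a source at 2 Gpc, has $\beta\simeq2\times10^{-3}$. On a ray without conjugate points it cannot produce $|\chi|$ greater than $2.6^\circ$, however large its masses are.

## VI. Conclusion

The rotation of an observer does not turn the polarization of light relative to the image of its source. Gravitation does, and we have determined by how much at most, on rays without conjugate points.

Under the null energy condition, the least upper bound for a lens of cross-ratio $\beta$ is $\operatorname{artanh}\sqrt\beta$. For $N$ thin lenses it is given by Eq. (16). For arbitrary matter, the optimal limit in terms of the integrated shear is $\chi^2+\pi|\chi|\le\Gamma^2$.

For rotating bodies, Eq. (22) gives the exact angle in the Kerr field, and Eq. (26) gives its dependence on position on the earth. The terrestrial value is nearly sixteen orders of magnitude below 0.33 arcsec, and it comes mainly from the oblateness of the earth.
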